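\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CatH}{\mathrm{Cat}^{\mathrm h}}
\newcommand{\CatP}{\mathrm{Cat}^{\mathrm p}}
\newcommand{\CatEx}{\mathrm{Cat}^{\mathrm{ex}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FunH}{\mathrm{Fun}^{\mathrm h}}
\newcommand{\FunEx}{\mathrm{Fun}^{\mathrm{ex}}}
\newcommand{\UnH}{\mathrm{Un}^{\mathrm h}}
\newcommand{\Face}{\mathrm{Face}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Mcal}{\mathcal M}
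\newcommand{\Xcal}{\mathcal X}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title{Metabolic cubes and the assembly map\\ of bordism-invariant functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a local system of Poincar\'e categories on a simplicial complex, Levin, Nocera and Saunier realized the assembly map of a bordism-invariant localizing functor as the value of that functor on a Poincar\'e--Verdier projection. We give a short proof of their theorem. It rests on one observation: the Poincar\'e category attached to a simplex is the quotient of an iterated metabolic category by a shifted copy of the coefficients. The passage to arbitrary complexes uses only a universal property. The argument also removes the hypothesis that the coefficients be idempotent-complete.
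\end{abstract}

\tableofcontents

\section{Introduction}

Let $F:X\to\CatP$ be a local system of Poincar\'e categories on a space $X$, and let $E:\CatP\to\Ecal$ be a functor to a stable category. The universal property of the colimit produces the \emph{assembly map}
\[
\colim_X E\circ F\longrightarrow E(\colim_X F).
\]
For L-theory and $X=BG$, such maps are the subject of the Novikov conjecture and of the Farrell--Jones conjecture for torsion-free groups. It is therefore useful to obtain them by applying $E$ to a Poincar\'e functor.

Levin, Nocera and Saunier \cite{LNS} achieve this when $X$ is the realization of a simplicial complex $K$. They restrict $F$ along the localization $\Face(K)^\op\to|K|$ and take the \emph{oplax} colimit $\UnH(F)$ of this restriction in hermitian categories. It comes with a hermitian functor
\[
\Phi_F:\UnH(F)\longrightarrow\colim_{|K|}F .
\]
The purpose of this paper is to give a simpler proof of their main result, which consists of the following two statements. We prove them as Proposition \ref{Projection} and Theorem \ref{Main}.

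\begin{prop}
For every simplicial complex $K$ and every $F:|K|\to\CatP$, the hermitian category $\UnH(F)$ is Poincar\'e and $\Phi_F$ is a Poincar\'e--Verdier projection.
\end{prop}

\begin{thm}\label{IntroMain}
Let $F:|K|\to\CatP$ be a functor and let $E:\CatP\to\Ecal$ be bordism-invariant and Verdier-localizing. Suppose that $K$ is finite, or that $\Ecal$ has filtered colimits and $E$ preserves them. Then the sequence
\[
E(\ker\Phi_F)\longrightarrow E(\UnH(F))\xrightarrow{E(\Phi_F)}E(\colim_{|K|}F)
\]
is exact, and there is an equivalence $\colim_{|K|}E\circ F\simeq E(\UnH(F))$ whose composite with $E(\Phi_F)$ is the assembly map.
\end{thm}

In \cite{LNS} the theorem is stated for $F$ with idempotent-complete values; we do not need this.

The heart of the matter is the case of a simplex with vertex set $S$. There $F$ is constant, with value $(\Ccal,Q)$ say, and $\UnH(F)$ is a category $\Ccal[S]$ of punctured cubes in $\Ccal$. Our idea is to put the missing vertex back. A cube is an arrow between smaller cubes, so the category $\Mcal[S]$ of all cubes is an iterated metabolic category. Forgetting the extra vertex gives a Poincar\'e--Verdier sequence
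\begin{equation}\label{Key}
(\Ccal,\Omega Q)\longrightarrow\Mcal[S]\longrightarrow\Ccal[S].
\end{equation}
This shows at once that $\Ccal[S]$ is Poincar\'e, that inclusions of faces induce Poincar\'e functors, and that $E$ inverts these functors.

The proof in \cite{LNS} describes the oplax colimit as a category of sections and derives a formula for its duality. It then uses this formula on a simplex to show that the duality is perfect, that it preserves the kernel of $\Phi_F$, and that the kernel has a Lagrangian. The sequence \eqref{Key} replaces the first and third of these computations. The second reduces to the exactness of a bilinear functor in one variable. We need no formula for the duality, no analysis of the kernel and no model for the oplax colimit of a non-constant diagram. We use no result of \cite{LNS}, and we do not revisit its applications to the Shaneson splitting.

Models of this kind go back to Ranicki \cite{Ranicki} and Ranicki--Weiss \cite{RW}. Lurie \cite[Lectures 19--23]{LurieL} constructed the L-theoretic one from constructible sheaves and Verdier duality. With constant coefficients, the Poincar\'e categories involved are studied in \cite[\S6.6]{HermI}, which we do not use, and they enter the treatment of the circle in \cite[\S2.2]{HermIV}. Several of our ingredients are borrowed. Viewing a cube as an iterated pair is classical in the theory of ads \cite{Wall,Ranicki}, and for a single vertex \eqref{Key} is the metabolic sequence of \cite{HermI,HermII}. The duality check in Proposition \ref{Simplex} is a special case of Lurie's compatibility of Verdier duality with direct images. From \cite{LNS} we keep the model itself, its compatibility with colimits of indexing categories, and the induction over faces. The proof of Proposition \ref{Projection} condenses an argument of \cite[\S3.1]{LNS}, which builds on \cite{Hinich}. The final comparison follows the approach to assembly of Weiss--Williams \cite{WW}.

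\paragraph{Conventions.}
Categories are $\infty$-categories, and $\Ecal$ is always stable. A simplicial complex is a possibly empty set of non-empty finite sets, its faces, which is closed under passing to non-empty subsets. We write $\Face(K)$ for the faces ordered by inclusion, and $\bar\sigma$ for the subcomplex of all non-empty subsets of a face $\sigma$.

\section{Oplax colimits of local systems of Poincar\'e categories}

\subsection{Recollections on hermitian and Poincar\'e categories}

For an exact functor $f$, we write $f^*$ and $f_!$ for restriction and left Kan extension of quadratic functors along $f^\op$. The bilinear part $B$ and the duality $\DD$ of a Poincar\'e structure are related by $B(x,y)\simeq\hom(x,\DD y)$.

The category $\FunH(\Acal,\Dcal)$ of hermitian functors is the right fibration over $\FunEx(\Acal,\Dcal)$ classified by $f\mapsto\mathrm{Nat}(Q_\Acal,f^*Q_\Dcal)$. Hence its projection to $\FunEx(\Acal,\Dcal)$ is conservative, and the zero functor is an initial object.

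A Poincar\'e--Verdier sequence is a sequence in $\CatP$ which is both a fiber and a cofiber sequence. Of a bordism-invariant Verdier-localizing functor we use only that it sends such sequences to exact sequences and vanishes on the metabolic categories recalled in (R4); see \cite[\S1.5, \S3.5]{HermII}.

We quote four foundational facts.

\begin{itemize}
\item[(R1)] \emph{Limits and colimits} \cite[Propositions 6.1.2 and 6.1.4]{HermI}. The categories $\CatP$ and $\CatH$ have small limits and colimits. These are preserved by the inclusion of the non-full subcategory $\CatP\subset\CatH$ and by the forgetful functor to $\CatEx$.

\item[(R2)] \emph{Tensors} \cite[\S\S6.3--6.5, in particular Propositions 6.4.4 and 6.5.8]{HermI}. For hermitian categories $\Ccal,\Dcal$ and a small category $J$, there are hermitian categories $\Ccal_J$ and $\Dcal^J$ with natural equivalences
\[
\FunH(\Ccal_J,\Dcal)\simeq\Fun(J,\FunH(\Ccal,\Dcal))\simeq\FunH(\Ccal,\Dcal^J).
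\]
In particular $\FunH(-,\Dcal)$ sends colimits to limits. If $J=P^\op$ for a finite poset $P$, then $\Ccal_J$ is $\Fun(P,\Ccal)$ with the quadratic functor $Y\mapsto\colim_{p\in P^\op}Q(Y_p)$. A map of finite posets acts by right Kan extension, together with the canonical map between these colimits.

\item[(R3)] \emph{Quotients} \cite[Example 1.1.7 and \S1.2]{HermII}. Call a Poincar\'e functor $j:(\Acal,Q)\to(\Acal',Q')$ a \emph{split inclusion} if it is fully faithful, it has a right adjoint, and $Q\to j^*Q'$ is an equivalence. In that case, let $q:\Acal'\to\Acal'/\Acal$ be the Verdier quotient. Then $(\Acal'/\Acal,q_!Q')$ is Poincar\'e, and $j$ and $q$ form a split Poincar\'e--Verdier sequence.

\item[(R4)] \emph{Metabolic categories} \cite[\S2.3]{HermI}. If $(\Acal,Q)$ is Poincar\'e, then so is $\Met(\Acal,\Sigma Q)$, the category of arrows in $\Acal$ with the quadratic functor
\[
(w\to x)\longmapsto\cofib\big(Q(x)\to Q(w)\big).
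\]
The functor $(\Acal,Q)\to\Met(\Acal,\Sigma Q)$ given by $w\mapsto(w\to0)$ is Poincar\'e. It is a split inclusion, with right adjoint given by taking fibers.
\end{itemize}

\subsection{Oplax colimits and subcomplexes}

Fix a simplicial complex $K$, put $X=|K|$, and fix $F:X\to\CatP$. For a hermitian category $\Dcal$, let $\Xcal_\Dcal\to X$ be the cartesian fibration classified by $x\mapsto\FunH(F(x),\Dcal)$.

Let $J$ be a small category over $X$. An \emph{oplax cocone} on $J$ with vertex $\Dcal$ is a functor $J\to\Xcal_\Dcal$ over $X$. It consists of hermitian functors $g_i:F(i)\to\Dcal$ and coherent transformations $g_i\to g_{i'}\circ F(u)$ for the arrows $u:i\to i'$ of $J$. As in \cite[\S2.1]{LNS}, the \emph{oplax colimit} $U(J)$ is the vertex of a cocone $(\alpha_i)$ which induces, for all $\Dcal$, an equivalence
\begin{equation}\label{UP}
\FunH(U(J),\Dcal)\simeq\Fun_{/X}(J,\Xcal_\Dcal).
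\end{equation}

\begin{lmm}\label{Existence}
The oplax colimit exists and defines a colimit-preserving functor $U:\Cat_{/X}\to\CatH$. If $J\to X$ factors through a point $x$, then $U(J)\simeq F(x)_J$, naturally in $J$. If $J$ is a space, then $U(J)\simeq\colim_JF$.
\end{lmm}
\begin{proof}
If $J\to X$ factors through $x$, the right side of \eqref{UP} is $\Fun(J,\FunH(F(x),\Dcal))$, and (R2) applies. Both $\Fun_{/X}(-,\Xcal_\Dcal)$ and $\FunH(-,\Dcal)$ send colimits to limits. So the $J$ for which $U(J)$ exists are closed under colimits, and $U$ preserves these colimits. Now $\Cat_{/X}$ is generated under colimits by the functors $[n]\to X$, each of which factors through a point. The last claim holds because a space is the colimit of its points.
\end{proof}

For a subcomplex $L\subseteq K$, write $I_L=\Face(L)^\op$, so that $|L|$ is the localization of $I_L$ at all arrows. Applying $U$ to $I_L\to|L|$ gives a hermitian functor, natural in $L$,
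\[
\Phi_L:U_L\longrightarrow V_L,\qquad\text{where}\quad U_L=U(I_L),\quad V_L=U(|L|)\simeq\colim_{|L|}F.
\]
For $L=K$ this is the functor $\Phi_F:\UnH(F)\to\colim_{|K|}F$ of the introduction.

\begin{lmm}\label{Covers}
Let $(L_a)$ be one of the following diagrams of subcomplexes with union $L$:
\begin{itemize}
\item[(i)] the simplices $\bar\sigma$, for $\sigma\in\Face(L)$;
\item[(ii)] a span $L_1\supseteq L_1\cap L_2\subseteq L_2$;
\item[(iii)] the finite subcomplexes of $L$.
\end{itemize}
Then $I_L\simeq\colim_aI_{L_a}$ in $\Cat$. Consequently $|L|\simeq\colim_a|L_a|$ and $\Phi_L\simeq\colim_a\Phi_{L_a}$.
\end{lmm}
\begin{proof}
Consider the map $\colim_aN_k(I_{L_a})\to N_k(I_L)$ on $k$-simplices of nerves, the colimit being taken in spaces. A chain of faces lies in $L_a$ exactly when its largest member $\tau$ does. The fiber over this chain is therefore the classifying space of the poset $\{a\mid\tau\in L_a\}$. In all three cases this poset has a least element, so the fiber is contractible. The first claim thus holds in simplicial spaces, and hence in their localization $\Cat$. The others follow since $|-|$ and $U$ preserve colimits.
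\end{proof}

\subsection{Simplices and metabolic cubes}

In this subsection we fix a Poincar\'e category $(\Ccal,Q)$. For a finite set $S$, let $\Ccal[S]$ be its tensor with the opposite of the poset of non-empty subsets of $S$. By (R2), this is the category of punctured cubes $Y=(Y_T)_{\emptyset\neq T\subseteq S}$ in $\Ccal$, with the quadratic functor
\[
Q_S(Y)=\colim_{T\neq\emptyset}Q(Y_T).
\]
An inclusion $S'\subseteq S$ acts by extension by zero. The map from the poset to the point induces the hermitian functor $\Phi_S:\Ccal[S]\to\Ccal$ given by $Y\mapsto\lim Y$.

Let $\Mcal[S]$ be the category of all cubes $Y=(Y_T)_{T\subseteq S}$, with the quadratic functor
\[
\widetilde Q_S(Y)=\fib\Big(\colim_{T\neq\emptyset}Q(Y_T)\longrightarrow Q(Y_\emptyset)\Big).
\]
In particular $\Mcal[\emptyset]=(\Ccal,\Omega Q)$. Forgetting $Y_\emptyset$ and projecting from the fiber defines a hermitian functor $\rho:\Mcal[S]\to\Ccal[S]$. The canonical map of colimits makes extension by zero into a hermitian functor $\Mcal[S']\to\Mcal[S]$, which commutes with $\rho$.

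\begin{lmm}\label{Cubes}
There is a split Poincar\'e--Verdier sequence
\[
\Mcal[\emptyset]\longrightarrow\Mcal[S]\xrightarrow{\ \rho\ }\Ccal[S],
\]
and every inclusion $S'\subseteq S$ induces a map of such sequences in $\CatP$. If $S$ is non-empty, then $\Mcal[S]$ is the metabolic category of a Poincar\'e category.
\end{lmm}
\begin{proof}
View a cube $Y$ on $S\sqcup\{v\}$ as an arrow $Y'\to Y''$ of cubes on $S$, where $Y'_T=Y_T$ and $Y''_T=Y_{T\sqcup\{v\}}$. By definition, $\Sigma\widetilde Q_S(Y')$ is the total cofiber of the cube $T\mapsto Q(Y'_T)$. Total cofibers can be computed one direction at a time, so there is a natural exact sequence
\[
\widetilde Q_S(Y'')\longrightarrow\widetilde Q_S(Y')\longrightarrow\widetilde Q_{S\sqcup\{v\}}(Y).
\]
This says that
\[
\Mcal[S\sqcup\{v\}]\simeq\Met(\Mcal[S],\Sigma\widetilde Q_S),
\]
and that extension by zero is the functor $w\mapsto(w\to0)$ of (R4). By induction, every $\Mcal[S]$ is Poincar\'e and every $\Mcal[S']\to\Mcal[S]$ is a split inclusion.

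The kernel of $\rho$ is the image of $\Mcal[\emptyset]$. Inserting $0$ at the vertex $\emptyset$ defines a fully faithful left adjoint $\lambda$ of $\rho$. Hence $\rho$ is the Verdier quotient by $\Mcal[\emptyset]$, and $\rho_!\simeq\lambda^*$. The map $\rho_!\widetilde Q_S\to Q_S$ thus becomes the projection $\widetilde Q_S(\lambda Y)\to Q_S(Y)$, which is an equivalence because $(\lambda Y)_\emptyset=0$. Now (R3) shows that $\Ccal[S]$ is Poincar\'e and gives the sequence. Finally, $\Ccal[S']\to\Ccal[S]$ is the map induced on cofibers by a square in $\CatP$, so it is Poincar\'e by (R1).
\end{proof}

\begin{prop}\label{Simplex}
For non-empty $S$, the functor $\Phi_S:\Ccal[S]\to\Ccal$ is Poincar\'e, and every bordism-invariant Verdier-localizing functor $E$ sends it to an equivalence.
\end{prop}
\begin{proof}
The bilinear part of $Q_S$ is $(Z,Y)\mapsto\colim_{T\neq\emptyset}B(Z_T,Y_T)$, and the left adjoint of $\Phi_S$ sends $x$ to the constant diagram at $x$. Applying $\hom(x,-)$ to the comparison map $\Phi_S\DD Y\to\DD\Phi_SY$ therefore gives the canonical map
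\[
\colim_{T\neq\emptyset}B(x,Y_T)\longrightarrow B\big(x,\lim_{T\neq\emptyset}Y_T\big).
\]
This is an equivalence because $B(x,-)$ is exact on $\Ccal^\op$. So $\Phi_S$ is Poincar\'e.

Choose $v\in S$ and apply $E$ to the map of sequences that Lemma \ref{Cubes} attaches to $\{v\}\subseteq S$. On the left terms we get the identity, and both middle terms vanish. Hence $E$ inverts $\Ccal=\Ccal[\{v\}]\to\Ccal[S]$. By functoriality of tensors, this functor is a section of $\Phi_S$, so $E$ inverts $\Phi_S$ too.
\end{proof}

\subsection{From simplices to simplicial complexes}

We return to the local system $F$ on $|K|$.

\begin{prop}\label{Poincare}
The diagram $L\mapsto(\Phi_L:U_L\to V_L)$ consists of Poincar\'e categories and Poincar\'e functors. For each face $\sigma$, every bordism-invariant Verdier-localizing functor inverts $\Phi_{\bar\sigma}$.
\end{prop}
\begin{proof}
On the contractible space $|\bar\sigma|$, the functor $F$ is constant with some value $\Ccal$. By Lemma \ref{Existence}, the diagram of the $\Phi_{\bar\tau}$ for $\tau\subseteq\sigma$ is then the diagram of the $\Phi_\tau:\Ccal[\tau]\to\Ccal$. Lemma \ref{Cubes} and Proposition \ref{Simplex} give the second claim, and show that $\sigma\mapsto\Phi_{\bar\sigma}$ is a diagram of arrows in $\CatP$. Its colimit over $\Face(L)$ is $\Phi_L$ by Lemma \ref{Covers}(i), naturally in $L$. The first claim now follows from (R1).
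\end{proof}

\begin{lmm}\label{Inclusion}
For subcomplexes $L\subseteq L'$, the Poincar\'e functor $j:U_L\to U_{L'}$ is a split inclusion.
\end{lmm}
\begin{proof}
No arrow of $I_{L'}$ goes from $I_L$ to its complement, and the zero functors are initial in the fibers of the cartesian fibration $\Xcal_\Dcal\to X$. Every cocone on $I_L$ therefore has a relative left Kan extension to $I_{L'}$, namely its extension by zero. By \eqref{UP} and \cite[Propositions 4.3.2.15 and 4.3.2.17]{HTT}, the restriction
\[
\FunH(U_{L'},\Dcal)\longrightarrow\FunH(U_L,\Dcal)
\]
has a fully faithful left adjoint. Its image consists of the $g$ with $g\alpha_\sigma\simeq0$ for all $\sigma\notin L$.

Let $r:U_{L'}\to U_L$ be the extension by zero of the identity, so that $rj\simeq\id$ as hermitian functors. Then $jr$ is the extension by zero of $j$. The counit is thus a map $\varepsilon:jr\to\id$ of hermitian functors, and $\varepsilon j$ is invertible. The map $r\varepsilon$ is invertible too, being a map between extensions by zero whose restriction along $j$ is invertible. Hence $j$ is fully faithful with right adjoint $r$.

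Write $Q_L$ and $Q_{L'}$ for the quadratic functors. For $y\in U_L$, the hermitian structures of $j$ and $r$ give maps
\[
Q_L(y)\longrightarrow Q_{L'}(jy)\longrightarrow Q_L(rjy)\longrightarrow Q_{L'}(jrjy).
\]
The first two compose to an equivalence because $rj\simeq\id$. The last two compose to the equivalence $Q_{L'}(\varepsilon_{jy})$, because $\varepsilon$ is a map of hermitian functors. By two-out-of-six, the first map is an equivalence.
\end{proof}

\section{The assembly map}

\subsection{The Poincar\'e--Verdier projection}

\begin{prop}\label{Projection}
The sequence $\ker\Phi_K\to U_K\to V_K$ is a Poincar\'e--Verdier sequence.
\end{prop}
\begin{proof}
By Proposition \ref{Poincare} and (R1), it is a fiber sequence in $\CatP$, and it suffices to show that it is a cofiber sequence in $\CatH$.

Since $I_K\to X$ is the localization at all arrows, \eqref{UP} shows that
\[
\FunH(V_K,\Dcal)\longrightarrow\FunH(U_K,\Dcal)
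\]
is fully faithful, with image the $g$ whose cocone inverts every arrow of $I_K$. Invertibility can be tested on underlying exact functors. So these are the $g$ that annihilate the objects
\begin{equation}\label{Generators}
\fib\big(\alpha_\sigma(x)\to\alpha_\tau(F(u)x)\big),\qquad u:\sigma\to\tau\text{ in }I_K,\quad x\in F(\sigma).
\end{equation}
Taking $g=\Phi_K$ shows that these objects lie in $\ker\Phi_K$. Hence $g$ factors through $\Phi_K$ if and only if it vanishes on $\ker\Phi_K$. A hermitian functor has at most one nullhomotopy, up to contractible choice, so this is the universal property of the cofiber.
\end{proof}

\begin{rmq}
Taking $\Dcal$ with the zero quadratic functor shows that $V_K$ is the Verdier quotient of $U_K$ by the stable subcategory generated by the objects \eqref{Generators}. So these objects generate $\ker\Phi_K$ as a thick subcategory. This recovers the description of the kernel in \cite{LNS}.
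\end{rmq}

\subsection{Identifying the assembly map}

Let $E$ and $K$ be as in Theorem \ref{IntroMain}. We use the standard fact that a colimit over a category $\colim_aJ_a$ is the colimit over $a$ of the colimits over the $J_a$; see \cite[\S4.2.3 and Proposition 4.4.2.2]{HTT}.

\begin{prop}\label{Descent}
For every subcomplex $L\subseteq K$, the canonical map
\[
c_L:\colim_{\sigma\in\Face(L)}E(U_{\bar\sigma})\longrightarrow E(U_L)
\]
is an equivalence.
\end{prop}
\begin{proof}
We first show that both sides send the square formed by $L_1\cap L_2$, $L_1$, $L_2$ and $L_1\cup L_2$ to a pushout. For the source, this follows from Lemma \ref{Covers}(ii). For the target, the same lemma and (R1) give a pushout square in $\CatP$:
\[
\begin{tikzcd}
U_{L_1\cap L_2}\arrow[r]\arrow[d] & U_{L_1}\arrow[d]\\
U_{L_2}\arrow[r] & U_{L_1\cup L_2}.
\end{tikzcd}
\]
Its two rows have the same cofiber, and they are split inclusions by Lemma \ref{Inclusion}. By (R3), $E$ preserves their cofibers, so it sends the square to a pushout.

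If $L$ is empty, both sides of $c_L$ vanish. If $L$ is a simplex, then $\Face(L)$ has a terminal object and $c_L$ is an equivalence. Any other finite $L$ is the union of the proper subcomplexes $\bar\sigma$ and $L\setminus\{\sigma\}$, where $\sigma$ is a maximal face. Induction on the number of faces therefore proves the claim for finite $L$. If $E$ preserves filtered colimits, Lemma \ref{Covers}(iii) writes a general $c_L$ as the colimit of the $c_{L'}$ over the finite $L'\subseteq L$.
\end{proof}

\begin{thm}\label{Main}
The sequence $E(\ker\Phi_K)\to E(U_K)\to E(V_K)$ is exact, and there is an equivalence $\colim_{|K|}E\circ F\simeq E(U_K)$ whose composite with $E(\Phi_K)$ is the assembly map.
\end{thm}
\begin{proof}
Exactness follows from Proposition \ref{Projection}. For a subcomplex $L$, put $H_L=\colim_{|L|}E\circ F$ and let $a_L:H_L\to E(V_L)$ be the assembly map. Both $a_L$ and $\Phi_L$ are natural in $L$, so we have a commutative diagram, with colimits taken over $\sigma\in\Face(K)$:
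\[
\begin{tikzcd}[column sep=large]
\colim_\sigma H_{\bar\sigma}\arrow[r,"\simeq"]\arrow[d,"\simeq"'] & \colim_\sigma E(V_{\bar\sigma})\arrow[d] & \colim_\sigma E(U_{\bar\sigma})\arrow[l,"\simeq"']\arrow[d,"\simeq"]\\
H_K\arrow[r,"a_K"] & E(V_K) & E(U_K).\arrow[l,"E(\Phi_K)"']
\end{tikzcd}
\]
The left vertical map is an equivalence by Lemma \ref{Covers}(i), and the right one by Proposition \ref{Descent}. The upper left map is an equivalence because each $|\bar\sigma|$ is contractible, and the upper right one by Proposition \ref{Poincare}. Going from $H_K$ to $E(U_K)$ through the top row gives the required equivalence over $E(V_K)$.
\end{proof}

\begin{rmq}
The equivalence is natural in subcomplexes of $K$. In particular, at a vertex $v$ it is induced by $F(v)=U_{\bar v}\to U_K$, as in \cite{LNS}. Its construction applies $E$ only to \emph{split} Poincar\'e--Verdier sequences. So $E(\Phi_K)$ is still the assembly map when $E$ is merely additive and bordism-invariant, under the same finiteness hypotheses.
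\end{rmq}

\end{document}
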